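\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\t}[1]{\textnormal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\shift}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\CM}{CM}
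\DeclareMathOperator{\uCM}{\underline{CM}}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Complements in 3-CY categories]{Rigid objects and complements in 3-Calabi--Yau triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complements of an almost complete $3$-cluster tilting object in an arbitrary Hom-finite $3$-Calabi--Yau triangulated category over an algebraically closed field. They form a single orbit under mutation, and their number is three, four or infinite. This removes, for $n=3$, the hypothesis on loops from the theorem of Iyama--Yoshino on $n$-cluster tilting objects. No enhancement is assumed, and the characteristic is arbitrary.

Calabi--Yau reduction leads to a category with an indecomposable $3$-cluster tilting object, and there we classify all rigid objects. The main tool is a sharp upper bound for $\dim\Hom-\dim\Ext^1$ over finite dimensional local algebras. We give applications to rigid Cohen--Macaulay modules and to derived equivalences for Gorenstein isolated singularities of dimension four.
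\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $T=T_0\oplus P$ be a basic $n$-cluster tilting object in an $n$-Calabi--Yau triangulated category, with $P$ indecomposable. The \emph{complement problem} asks for all the indecomposable objects that can take the place of $P$.

For $n=2$ there are always exactly two \cite{BMRRT,IY}. For larger $n$, Iyama--Yoshino \cite[5.8]{IY} showed that there are exactly $n$, provided that $P$ has \emph{no loops}, that is, $P$ occurs in no middle term of its Auslander--Reiten $(n+2)$-angle. The number is also $n$ in the higher cluster categories of hereditary algebras \cite{W,ZZ}. Guo \cite{G2} studied the problem in the cluster categories of Calabi--Yau dg algebras, and observed that $n$ is a lower bound in general.

When there are loops, mutation need not be periodic, and there is no formal reason for it to produce every complement. The closest earlier result is again due to Iyama--Yoshino \cite[1.3, \S7]{IY}. They treat the case in which $n=3$, $T=P$ and $\End(P)$ is the ground field, by passing to a generalized Kronecker quiver and applying Kac's theorem (see also \cite{KMV}). In general $\End(P)/[T_0]$ is a local algebra, possibly wild and not self-injective, and there is no such quiver.

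In this paper we solve the complement problem for $n=3$, with no restriction on loops. One reason for interest in this case is the conjecture of Van den Bergh \cite{V} that all noncommutative crepant resolutions of a normal Gorenstein domain are derived equivalent. It holds in dimension three \cite{IR,IW}, and $n=3$ corresponds to dimension four. We obtain a criterion for derived equivalence in that dimension (\ref{geometry intro}), but we do not settle the conjecture there.

\subsection{Indecomposable Cluster Tilting Objects}
Fix an algebraically closed field $k$, and let $\cC$ be a Hom-finite $k$-linear triangulated category with split idempotents.

\begin{defin}
\t{(1)} $\cC$ is \emph{$3$-Calabi--Yau} (=$3$-CY) if there are isomorphisms $\Hom_{\cC}(X,Y)\cong D\Hom_{\cC}(Y,X[3])$, functorial in $X$ and $Y$.\\
\t{(2)} $X\in\cC$ is \emph{rigid} if $\Hom_{\cC}(X,X[1])=0$.\\
\t{(3)} An object $T$ of a $3$-CY category $\cC$ is \emph{$3$-cluster tilting} (=$3$-CT) if
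\[
\add T=\{X\in\cC\mid \Hom_{\cC}(T,X[1])=0=\Hom_{\cC}(T,X[2])\}.
\]
\t{(4)} If $T_0\oplus P$ is a basic $3$-CT object and $P$ is indecomposable, then $T_0$ is called \emph{almost complete}, $P$ a \emph{complement} of $T_0$, and $T_0\oplus P$ a \emph{completion} of $T_0$.
\end{defin}

In a $3$-CY category, a rigid object also satisfies $\Hom_{\cC}(X,X[2])=0$. Most of our work goes into the case $T_0=0$.

\begin{thm}\label{rigid intro}\t{(=\ref{classification})}
Suppose that $\cC$ is $3$-CY and has an indecomposable $3$-CT object $P$. Then the rigid objects of $\cC$ are precisely the objects $P[i]^{\oplus m}$ with $i\in\mathbb{Z}$ and $m\geq 0$.
\end{thm}

To prove this we must show that, for $X$ rigid, one of the modules $\Hom_{\cC}(P,X[i])$ is zero. Otherwise the indices of the objects $X[i]$ form a sequence of positive integers, and we show that this sequence cannot have a minimum. The estimate that replaces Kac's theorem is the following.

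\begin{thm}\t{(=\ref{quarter})}
Let $B$ be a finite dimensional local $k$-algebra. Then all $M,N\in\fmod B$ satisfy
\[
\dim\Hom_B(M,N)-\dim\Ext^1_B(M,N)\leq\frac{\dim M\cdot\dim N}{\min\{\dim B,4\}}.
\]
\end{thm}

\subsection{Complements}
Given a complement $P$ of $T_0$, iterated mutation produces complements $P\shift{i}$ for $i\in\mathbb{Z}$ (see \S\ref{reduction section}). Put
\[
B:=(\End_{\cC}(P)/[T_0])^{\rm op}\quad\mbox{and}\quad E:=\Hom_{\cC}(P,P\shift{-1})/[T_0],
\]
so that $B$ is a local algebra and $E$ is a $B$-module. Our main result is the following.

\begin{thm}\label{main intro}\t{(=\ref{complements})}
Let $T_0$ be an almost complete $3$-CT object in a $3$-CY category $\cC$, and let $P$ be a complement.\\
\t{(1)} If $T_0\oplus X$ is rigid, then $X\in\add(T_0\oplus P\shift{i})$ for some $i$. In particular, every complement is obtained from $P$ by iterated mutation.\\
\t{(2)} If $E=0$, then there are exactly three complements, and $B$ is $k$ or $k[x]/(x^2)$.\\
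\t{(3)} If $E\cong B$, then there are exactly four complements, and $B$ is $k$ or $k[x]/(x^3)$.\\
\t{(4)} In all other cases the $P\shift{i}$ are pairwise non-isomorphic.
\end{thm}

All three numbers occur for quotient singularities (\ref{quotient example}). The theorem also gives information about $3$-CT objects that have no summand in common.

\begin{thm}\t{(=\ref{two sided})}
Let $T_0$ and $U_0$ be almost complete $3$-CT objects in a $3$-CY category $\cC$, with $\Hom_{\cC}(T_0,U_0[1])=0$. Then they have completions $T$ and $U$ with $\Hom_{\cC}(T,U[1])=0$.
\end{thm}

\subsection{Fourfold Singularities}
Let $R$ be a complete local Gorenstein $k$-algebra of dimension four with residue field $k$, and suppose that $R$ is an isolated singularity. The above results apply to the stable category $\uCM R$.

\begin{cor}\label{geometry intro}\t{(=\ref{rigid CM}, \ref{derived})}\\
\t{(1)} If $R\oplus P$ is a $3$-CT module with $P$ indecomposable, then the rigid CM $R$-modules are precisely the modules $R^{\oplus a}\oplus(\Omega^iP)^{\oplus b}$ with $i\in\mathbb{Z}$ and $a,b\geq0$.\\
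\t{(2)} Let $M=M_0\oplus P$ and $N=N_0\oplus Q$ be basic $3$-CT modules, with $P$ and $Q$ indecomposable and non-free. If $\Ext^1_R(M_0,N_0)=0$, then $\End_R(M)$ and $\End_R(N)$ are derived equivalent.
\end{cor}

For the second Veronese subring in four variables, (1) is \cite[1.3]{IY}. The conclusion of (2) was known when $\Ext^1_R(M,N)=0$ \cite{I2,IW}.

\medskip
\noindent
{\bf Conventions.} Modules are finitely generated left modules, and $gf$ means $f$ followed by $g$. We write $D=\Hom_k(-,k)$. For modules over a finite dimensional algebra, $\hom$ and $\ext^1$ denote the dimensions of $\Hom$ and $\Ext^1$. The ideal of morphisms that factor through $\add X$ is written $[X]$.

\section{An Inequality for Local Algebras}

In this section $B$ is a finite dimensional local $k$-algebra with radical $\m$. We put
\[
v:=\dim\m/\m^2,\qquad w:=\dim\m^2/\m^3,\qquad q(M,N):=\hom(M,N)-\ext^1(M,N).
\]
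The function $q$ is additive on direct sums in each variable. We will prove the following.

\begin{thm}\label{quarter}
For all $M,N\in\fmod B$ we have $q(M,N)\leq \dim M\cdot\dim N/\min\{\dim B,4\}$.
\end{thm}

Equality holds when $\dim B\leq4$ and $M$ is free.

\subsection{Estimates from the First Loewy Layers}
Fix non-zero modules $M$ and $N$, of dimensions $m$ and $n$. Write $\soc^2N=\{u\in N\mid\m^2u=0\}$, and put
\[
\begin{array}{lll}
t:=\dim M/\m M,& t':=\dim\m M/\m^2M,& a:=vt-t',\\
s:=\dim\soc N,& s':=\dim\soc^2N/\soc N,\quad& b:=vs-s'.
\end{array}
\]
A projective cover gives an exact sequence $0\to K\to B^{\oplus t}\to M\to0$ with $K\subseteq\m^{\oplus t}$, and hence
\begin{equation}\label{q formula}
q(M,N)=tn-\hom(K,N).
\end{equation}
Let $K_i:=K\cap(\m^i)^{\oplus t}$ and $a':=\dim K_2/K_3$. Then $\m K_i\subseteq K_{i+1}$, $\dim K/K_2=a$ and $a'=wt-\dim\m^2M/\m^3M$. Consequently
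\begin{equation}\label{layers}
a\geq0,\qquad a\geq(v+1)t-m,\qquad a+a'\geq(v+w+1)t-m.
\end{equation}

\begin{lemma}\label{estimates}
\t{(1)} We have $b\geq0$, $q(M,N)\leq tn-as$ and $q(M,N)\leq sm-bt$.\\
\t{(2)} If $v=2$, then $q(M,N)\leq tn-(a+a')s+ab$.
\end{lemma}
\begin{proof}
(1) Every linear map $K/K_2\to\soc N$ is a homomorphism, so $\hom(K,N)\geq as$ and $q(M,N)\leq tn-as$. Replacing $(B,M,N)$ by $(B^{\rm op},DN,DM)$ preserves $q$ and interchanges $(m,t,a)$ with $(n,s,b)$. This gives the other two statements.\\
(2) The linear maps $\phi\colon K/K_3\to\soc^2N$ that send $K_2/K_3$ into $\soc N$ form a space of dimension $a(s+s')+a's$. For such a $\phi$ and for $x\in\m$, the rule $u\mapsto\phi(xu)-x\phi(u)$ defines a linear map $K/K_2\to\soc N$. The algebra $B$ is generated by two elements of $\m$, so $B$-linearity imposes at most $2as$ linear conditions on $\phi$. Since $s'=2s-b$, we obtain
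\[
\hom(K,N)\geq as'+a's-as=(a+a')s-ab.
\]
Now apply \eqref{q formula}.
\end{proof}

These estimates suffice for most algebras.

\begin{lemma}\label{easy cases}
\t{(1)} $q(M,N)\leq mn/(v+1)$.\\
\t{(2)} If $v=2$ and $w\geq2$, then $q(M,N)\leq mn/4$.\\
\t{(3)} If $v=2$, $w=1$ and $\m^2$ annihilates $M$ and $N$, then $q(M,N)\leq mn/4$.
\end{lemma}
\begin{proof}
Write $q=q(M,N)$. Suppose that $q>mn/c$ for some $c>0$. Then $t>m/c$ and $s>n/c$ by \ref{estimates}(1), and so
\begin{equation}\label{product}
tn+sm-cts=\frac{mn}{c}-c\Big(t-\frac{m}{c}\Big)\Big(s-\frac{n}{c}\Big)<q.
\end{equation}
(1) By \ref{estimates}(1) and \eqref{layers} we have $q\leq tn+sm-(v+1)ts$. Thus \eqref{product} fails for $c=v+1$.\\
(2) Suppose that $q>mn/4$. Since $t-m/4\leq t^2/m$, it follows from \ref{estimates}(1) that $0\leq as<t^2n/m$. Similarly $0\leq bt<s^2m/n$. Multiplying gives $ab<ts$. Hence by \ref{estimates}(2) and \eqref{layers},
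\[
q<tn-(5t-m)s+ts=tn+sm-4ts,
\]
contrary to \eqref{product} for $c=4$.\\
(3) Here $m=t+t'$, $n=s+s'$ and $a'=t$. Put $\delta:=t-t'$ and $\varepsilon:=s-s'$, so that
\[
2t=m+\delta,\quad 2s=n+\varepsilon,\quad 2a=m+3\delta,\quad 2b=n+3\varepsilon.
\]
Parts (1) and (2) of \ref{estimates} become
\[
4q\leq mn-(\delta n+\varepsilon m)-3\delta\varepsilon\quad\mbox{and}\quad 4q\leq mn+(\delta n+\varepsilon m)+5\delta\varepsilon.
\]
If $\delta\varepsilon\leq0$, add the two inequalities. If $\delta,\varepsilon>0$, use the first. If $\delta,\varepsilon<0$, then $a,b\geq0$ gives $\delta n+\varepsilon m\leq-6\delta\varepsilon$, and we use the second.
\end{proof}

\subsection{The Remaining Algebras}
Write $U_i:=k[x]/(x^i)$ for $i\geq0$, so that $\hom(U_i,U_j)=\min\{i,j\}$. We use twice the inequality
\begin{equation}\label{corner}
i+j-d\leq ij/d\qquad\mbox{for }i,j\leq d,
\end{equation}
which is equivalent to $(d-i)(d-j)\geq0$.

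\begin{lemma}\label{uniserial}
Suppose that $B=k[x]/(x^d)$. Then $q(M,N)\leq mn/d$. If $\Ext^1_B(M,M)=0$, then $M$ is free.
\end{lemma}
\begin{proof}
By \eqref{q formula}, $q(U_i,U_j)=j-\min\{d-i,j\}=\max\{0,i+j-d\}$. The first claim follows from \eqref{corner}, and the second from $\ext^1(U_i,U_i)=\min\{i,d-i\}$.
\end{proof}

Suppose next that $v=2$ and $w=1$. Choose $x_1,x_2\in\m$ with $\m^2=kx_1x_2+\m^3$. By induction, $\m^i=kx_1^{i-1}x_2+\m^{i+1}$ for all $i\geq2$. Let $\ell\geq2$ be maximal with $\m^\ell\neq0$. Then $\dim B=\ell+2$, and $\m^2$ is uniserial as a right module. Hence the two-sided ideal
\[
L:=\{y\in B\mid y\m=0\}
\]
satisfies $L\cap\m^2=\m^\ell$.

\begin{lemma}\label{split case}
If $v=2$, $w=1$ and $L\not\subseteq\m^2$, then $q(M,N)\leq mn/4$.
\end{lemma}
\begin{proof}
The ideal $L$ does not surject onto $\m/\m^2$, since otherwise $L=\m$ and $\m^2=0$. Therefore $L=ky\oplus kz$, where $y\notin\m^2$ and $z$ spans $\m^\ell$. Moreover $B/L\cong k[x]/(x^\ell)$.\\
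\emph{Step 1:} We describe $K$. The left module $\m$ is annihilated by $L$, and its radical layers have dimensions $2,1,\hdots,1$. So $\m\cong U_\ell\oplus U_1$. The partition of a submodule of a nilpotent $k[x]$-module is contained in the partition of that module. As $K\subseteq\m^{\oplus t}$, we can write
\[
K\cong\bigoplus_{i=1}^t(U_{c_i}\oplus U_{e_i}),\qquad 0\leq c_i\leq\ell,\quad 0\leq e_i\leq1.
\]
Then $m=\sum_im_i$, where $m_i:=\ell+2-c_i-e_i$.\\
\emph{Step 2:} We describe $N$. The submodule $N':=\{u\in N\mid Lu=0\}$ contains both $\m N$ and $\soc N$. Hence $N'\cong\bigoplus_{j=1}^sU_{d_j}$ with $1\leq d_j\leq\ell$. Letting $N''$ be the kernel of $z$ on $N$, we have
\[
\dim N/N'=\dim zN+\dim yN''.
\]
Now $zN=\m^\ell N\subseteq x^{\ell-1}N'$, so $\dim zN$ is at most the number of $j$ with $d_j\geq2$. Also $\m y\subseteq L\cap\m^2=kz$, so $yN''\subseteq\soc N$. Thus $\dim N/N'\leq\sum_j\min\{2,d_j\}$, and we can write
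\[
n=\sum_{j=1}^sn_j,\qquad n_j=d_j+f_j,\quad 0\leq f_j\leq\min\{2,d_j\}.
\]
\emph{Step 3:} Since $LK=0$, we have $\Hom_B(K,N)=\Hom_B(K,N')$. By \eqref{q formula},
\[
q(M,N)=\sum_{i,j}q_{ij},\qquad q_{ij}:=n_j-\min\{c_i,d_j\}-e_i.
\]
It suffices to show that $q_{ij}\leq m_in_j/4$. If $c_i\leq d_j$, then $q_{ij}=m_i+n_j-(\ell+2)$, and this is at most $m_in_j/(\ell+2)$ by \eqref{corner}. If $c_i>d_j$, then $q_{ij}=f_j-e_i$. Since $m_i\geq2-e_i$, $n_j\geq2f_j$ and $f_j\leq2$, we have
\[
m_in_j/4\geq f_j-e_if_j/2\geq q_{ij}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \ref{quarter}]
We use induction on $\dim B$. If $v\leq1$, apply \ref{uniserial}. If $v\geq3$, or if $v=2$ and $w=0$ (so that $\dim B=3$), apply \ref{easy cases}(1). By \ref{easy cases}(2) and \ref{split case}, there remains the case $v=2$, $w=1$ and $L=\m^\ell$.

In this case the right module $B$ has a simple socle, so it embeds in $DB$. Comparing dimensions, $B$ is self-injective. We may assume that $M$ and $N$ are indecomposable. If one of them is free, then $q(M,N)=mn/\dim B$. Otherwise both are annihilated by the socle $\m^\ell$. For $\ell=2$ we then apply \ref{easy cases}(3). For $\ell\geq3$, the algebra $B':=B/\m^\ell$ has dimension at least four, and $\Ext^1_{B'}(M,N)\subseteq\Ext^1_B(M,N)$. So the result for $B'$ implies the result for $B$.
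\end{proof}

\section{Indecomposable Cluster Tilting Objects}\label{local section}

Throughout this section $\cC$ is $3$-CY, and $P$ is an indecomposable $3$-CT object. Then $B:=\End_{\cC}(P)^{\rm op}$ is local. We put
\[
d:=\dim B,\qquad c:=\min\{d,4\},\qquad F:=\Hom_{\cC}(P,-),\qquad G:=\Hom_{\cC}(-,P).
\]
The functors $F$ and $G$ take values in left and right $B$-modules respectively.

\subsection{The Index}
For $X\in\cC$, form triangles
\begin{equation}\label{triangles}
Y\xrightarrow{\alpha}P_0\xrightarrow{\beta}X\xrightarrow{\gamma}Y[1]\qquad\mbox{and}\qquad P_2\xrightarrow{e}P_1\xrightarrow{f}Y\xrightarrow{g}P_2[1],
\end{equation}
where $\beta$ and $f$ are minimal right $(\add P)$-approximations. Thus $\alpha$ and $e$ are radical morphisms. Applying $F$ gives first $F(Y[1])=0$, and then $F(P_2[1])=0=F(P_2[2])$. Hence $P_2\in\add P$. Writing $P_i=P^{\oplus p_i}$, the \emph{index} of $X$ is
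\[
\ind X:=p_0-p_1+p_2\in\mathbb{Z}.
\]
We need the following case of a theorem of J\o rgensen, which extends a result of Palu \cite{P} from $2$-cluster tilting to $n$-cluster tilting objects.

\begin{thm}\label{Jorgensen}\cite[\S4]{J}
There is a homomorphism $\theta\colon K_0(\fmod B)\to\mathbb{Z}$ such that, for every triangle $X\to X'\to X''\xrightarrow{\delta}X[1]$ in $\cC$,
\[
\ind X'=\ind X+\ind X''-\theta([\operatorname{Im}F\delta]).
\]
\end{thm}

Let $\chi\in\mathbb{Z}$ be the value of $\theta$ on the simple module. Applying \ref{Jorgensen} to the triangle $X[-1]\to0\to X\xrightarrow{1}X$ gives
\begin{equation}\label{chi}
\ind(X[-1])+\ind X=\chi\cdot\dim FX.
\end{equation}
The index can also be computed by testing against any module.

\begin{prop}\label{Euler}
For $X\in\cC$ and $L\in\fmod B$, define an integer $\omega_X(L)$ by
\[
\ind X\cdot\dim L=\hom(FX,L)-\omega_X(L)+\hom(L,F(X[1])).
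\]
\t{(1)} $\omega_X(L)\geq\ext^1(FX,L)$ and $\omega_X(L)\geq\ext^1(L,F(X[1]))$.\\
\t{(2)} If $Z\in\cC$ satisfies $\Hom_{\cC}(X,Z[1])=0$, then $\omega_X(FZ)=0$.
\end{prop}
\begin{proof}
The triangles \eqref{triangles} give a complex $P_2\xrightarrow{e}P_1\xrightarrow{\alpha f}P_0$. Since $P$ is rigid, they also give exact sequences
\begin{equation}\label{presentations}
FP_1\to FP_0\to FX\to0\qquad\mbox{and}\qquad GP_1\to GP_2\to G(X[-2])\to0.
\end{equation}
In the second, the last map is the composite $GP_2\twoheadrightarrow G(Y[-1])\xrightarrow{\sim}G(X[-2])$. By the CY property, $G(X[-2])\cong DF(X[1])$. Consider the complex
\begin{equation}\label{complex}
\Hom_B(FP_0,L)\to\Hom_B(FP_1,L)\to\Hom_B(FP_2,L),
\end{equation}
which is isomorphic to $GP_\bullet\otimes_BL$ and has Euler characteristic $\ind X\cdot\dim L$. By \eqref{presentations}, its cohomology on the left is $\Hom_B(FX,L)$, and its cohomology on the right is
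\begin{equation}\label{right cohomology}
DF(X[1])\otimes_BL\cong D\Hom_B(L,F(X[1])).
\end{equation}
Hence $\omega_X(L)$ is the dimension of the middle cohomology.\\
(1) The image of $FP_2\to FP_1$ lies in the kernel of $FP_1\to FP_0$, so $\Ext^1_B(FX,L)$ embeds in the middle cohomology. Likewise the image of $GP_0\to GP_1$ lies in the kernel of $GP_1\to GP_2$, so the middle cohomology surjects onto
\[
\Tor_1^B(DF(X[1]),L)\cong D\Ext^1_B(L,F(X[1])).
\]
(2) For $L=FZ$, the complex \eqref{complex} is $\Hom_{\cC}(P_\bullet,Z)$. A cocycle $P_1\to Z$ has the form $uf$ for some $u\colon Y\to Z$. Since $\Hom_{\cC}(X[-1],Z)=0$, the morphism $u$ factors through $\alpha$. So $uf$ is a coboundary.
\end{proof}

The next inequality is strict, and this will matter when $\chi c=4$.

\begin{prop}\label{strict}
If $X$ is rigid and $F(X[1])\neq0$, then
\[
\hom(FX,F(X[2]))<\hom(F(X[1]),F(X[1])).
\]
\end{prop}
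\begin{proof}
Put $Z:=X[2]$ and $W:=\{u\in\Hom_{\cC}(Y,Z)\mid uf=0\}$. By the second triangle in \eqref{triangles}, $W$ is isomorphic to the cokernel of
\[
\Hom_{\cC}(P_1,X[1])\to\Hom_{\cC}(P_2,X[1]).
\]
So $\dim W=\hom(F(X[1]),F(X[1]))$, by \eqref{right cohomology} with $L=F(X[1])$.

On the other hand, \eqref{presentations} identifies $\Hom_B(FX,FZ)$ with the space of morphisms $u\colon P_0\to Z$ such that $u\alpha f=0$. Thus $u\mapsto u\alpha$ defines a linear map
\[
\Phi\colon\Hom_B(FX,FZ)\to W.
\]
It is injective because $\Hom_{\cC}(X,Z)=0$. It remains to show that it is not surjective.

Let $\eta:=g\circ\gamma[-1]\colon X[-1]\to P_2[1]$. Up to sign, $G(\eta[-1])$ is the surjection $GP_2\to G(X[-2])$ of \eqref{presentations}. Its target $DF(X[1])$ is non-zero, so $\eta\neq0$. Since $Z=X[-1][3]$, the CY property shows that
\[
\Hom_{\cC}(\eta,Z)\colon\Hom_{\cC}(P_2[1],Z)\to\Hom_{\cC}(X[-1],Z)
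\]
is dual to the non-zero map $\Hom_{\cC}(X[-1],\eta)$. Hence there is some $h\colon P_2[1]\to Z$ with $h\eta\neq0$. Then $hg$ belongs to $W$ and satisfies $hg\circ\gamma[-1]\neq0$. As $\alpha\circ\gamma[-1]=0$, it is not in the image of $\Phi$.
\end{proof}

\subsection{Classification of Rigid Objects}
Given a rigid object $X$ and $i\in\mathbb{Z}$, we write
\[
H_i:=F(X[i]),\qquad h_i:=\dim H_i,\qquad r_i:=\ind(X[i]).
\]

\begin{lemma}\label{numerics}
For a rigid object $X$ and $i\in\mathbb{Z}$, the following hold.\\
\t{(1)} $r_{i-1}+r_i=\chi h_i$.\\
\t{(2)} For $j\in\{i,i+1\}$ we have $\Ext^1_B(H_i,H_j)=0$ and $r_ih_j=\hom(H_j,H_j)+\hom(H_i,H_{i+1})$.\\
\t{(3)} If $H_0$ and $H_1$ are non-zero, then
\[
r_1h_0<q(H_1,H_0)+q(H_1,H_1)\quad\mbox{and}\quad r_{-1}h_1<q(H_1,H_0)+q(H_0,H_0).
\]
\t{(4)} If $B\cong k[x]/(x^d)$, then $H_i$ is free. If moreover $H_i\neq0$, then $h_{i-1}+h_{i+1}=(\chi d-2)h_i$.
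\end{lemma}
\begin{proof}
(1) This is \eqref{chi}.\\
(2) Apply \ref{Euler} to $X[i]$, with $Z=X[j]$ and $L=H_j$.\\
(3) Apply \ref{Euler}(1) to $X[1]$ with $L=H_0$, and to $X[-1]$ with $L=H_1$. This gives
\[
r_1h_0\leq q(H_1,H_0)+\hom(H_0,H_2)\quad\mbox{and}\quad r_{-1}h_1\leq\hom(H_{-1},H_1)+q(H_1,H_0).
\]
By \ref{strict} and (2), we have $\hom(H_0,H_2)<q(H_1,H_1)$ and $\hom(H_{-1},H_1)<q(H_0,H_0)$.\\
(4) All the $H_j$ are free, by (2) and \ref{uniserial}. If $h_i\neq0$, then (2) gives $r_i=(h_i+h_{i+1})/d$ and $r_{i-1}=(h_{i-1}+h_i)/d$. Now use (1).
\end{proof}

Applying this to $P$ itself restricts the integer $\chi$.

\begin{lemma}\label{dichotomy}
We have $\hom(F(P[-1]),B)=(\chi d-2)d$. Moreover exactly one of the following holds.\\
\t{(a)} $\chi d\in\{2,3\}$ and $B\cong k[x]/(x^d)$.\\
\t{(b)} $\chi c\geq4$.
\end{lemma}
\begin{proof}
Take $X=P$, so that $H_0=B$ and $r_0=1$. By \ref{numerics}(1), $r_{-1}=\chi d-1$. By \ref{numerics}(2), $r_{-1}d=d+\hom(H_{-1},B)$. This proves the formula, and shows that $\chi d\geq2$. In particular $\chi\geq1$, so (b) is equivalent to $\chi d\geq4$.

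Suppose that $\chi d\leq3$ and $B\not\cong k[x]/(x^d)$. Then $B\cong k[x,y]/(x,y)^2$ and $\chi=1$, so $r_{-1}=2$ and $\hom(H_{-1},B)=3$. The socle of $B$ has dimension two, hence $\hom(H_{-1},k)\leq1$. By \eqref{q formula}, $q(k,B)=3-4=-1$. Now \ref{Euler}(1), applied to $P[-1]$ and $L=k$, gives
\[
2=r_{-1}\leq\hom(H_{-1},k)+q(k,B)\leq0,
\]
which is absurd.
\end{proof}

The following is the main step.

\begin{prop}\label{gap}
If $X$ is rigid, then $H_i=0$ for some $i\in\mathbb{Z}$.
\end{prop}
\begin{proof}
Suppose that $h_i>0$ for all $i$. In case (a) of \ref{dichotomy}, we have $h_{i-1}+h_{i+1}\leq h_i$ by \ref{numerics}(4). So $h_{i+1}<h_i$ for all $i$, which is impossible.

Hence $\chi c\geq4$. By \ref{numerics}(2) every $r_i$ is a positive integer, so after shifting $X$ we may assume that $r_0\leq r_i$ for all $i$. If $h_1\leq h_0$, then \ref{numerics}(3) and \ref{quarter} give
\[
r_1h_0<\frac{h_1h_0+h_1^2}{c}\leq\frac{2h_0h_1}{c}.
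\]
Therefore $\chi h_1=r_0+r_1\leq2r_1<4h_1/c$. If instead $h_0\leq h_1$, the same results give $r_{-1}h_1<2h_0h_1/c$, and therefore $\chi h_0=r_{-1}+r_0\leq2r_{-1}<4h_0/c$. Both conclusions contradict $\chi c\geq4$.
\end{proof}

\begin{thm}\label{classification}
The rigid objects of $\cC$ are precisely the objects $P[i]^{\oplus m}$ with $i\in\mathbb{Z}$ and $m\geq0$. A rigid object $X$ with $F(X[1])=0$ belongs to $\add P$ or to $\add P[1]$.
\end{thm}
\begin{proof}
The objects listed are rigid. By \ref{gap}, it suffices to prove the second statement. If $FX=0$, then $X[-1]\in\add P$ by the definition of a $3$-CT object. So assume that $FX\neq0$.

Since $F(X[1])=0$, the map $Ge\colon GP_1\to GP_2$ is surjective by \eqref{presentations}. But $e$ is radical, so $P_2=0$. The complex \eqref{complex} for $L=FX$ then has only two terms, and \ref{Euler}(2) shows that
\[
\Hom_B(FP_0,FX)\to\Hom_B(FP_1,FX)
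\]
is surjective. As $\alpha f$ is radical, every map in the image takes values in $\m FX$. Since $FP_1$ is free and $\m FX\neq FX$, this forces $P_1=0$. Thus $X\cong P_0$.
\end{proof}

\begin{remark}
Let $A$ be a homologically smooth, bimodule $4$-CY dg algebra with $H^iA=0$ for $i>0$ and $\dim H^0A<\infty$. Its cluster category is $3$-CY, and $A$ is a $3$-CT object with endomorphism algebra $H^0A$ \cite{G1}. One may ask whether every $3$-CT object is the image of a silting object \cite{IYa,HI}. By \ref{classification}, the answer is yes whenever $H^0A$ is local.
\end{remark}

\subsection{The Period}
Let $p\in\mathbb{Z}_{>0}\cup\{\infty\}$ be the number of isomorphism classes among the shifts of $P$. Since $P$ is rigid, $p\geq3$.

\begin{thm}\label{period}
Put $E:=F(P[-1])$.\\
\t{(1)} If $E=0$, then $p=3$, and $B$ is $k$ or $k[x]/(x^2)$.\\
\t{(2)} If $E\cong B$, then $p=4$, and $B$ is $k$ or $k[x]/(x^3)$.\\
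\t{(3)} Otherwise $p=\infty$, and $\dim\Hom_{\cC}(P,P[i])\geq(i-2)d$ for all $i\geq2$.
\end{thm}
\begin{proof}
Take $X=P$. Then $h_1=h_2=0$, and $h_3=d$ by the CY property. By \ref{classification}, $h_i=0$ if and only if $P[i-1]\cong P$ or $P[i-2]\cong P$.\\
(1) By \ref{dichotomy}, $\chi d=2$ and $B\cong k[x]/(x^d)$. By \ref{numerics}(4), $h_4=0$. Hence $p=3$.\\
(2) By \ref{dichotomy}, $\chi d=3$ and $B\cong k[x]/(x^d)$. By \ref{numerics}(4), $h_4=d$ and $h_5=0$. Hence $p=4$.\\
(3) In case (a) of \ref{dichotomy}, the module $E$ is free by \ref{numerics}(4), and its rank is $\chi d-2\in\{0,1\}$. So we are in case (b). If $h_i\neq0$, then \ref{numerics}(2) and \ref{quarter} give
\[
r_{i-1}\leq(h_{i-1}+h_i)/c\quad\mbox{and}\quad r_i\leq(h_i+h_{i+1})/c.
\]
Adding these and using \ref{numerics}(1), we obtain $h_{i-1}+h_{i+1}\geq(\chi c-2)h_i\geq2h_i$. By induction, $h_{i+1}-h_i\geq d$ for all $i\geq2$. In particular the $h_i$ are unbounded, so $p=\infty$.
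\end{proof}

The period can be finite when $B\neq k$.

\begin{example}
Let $\Gamma=k[\xi]/(\xi^5)$ with $\deg\xi=1$, and write $(1)$ for the degree shift. The stable category of graded $\Gamma$-modules is equivalent to the bounded derived category of a quiver of type $A_4$ \cite{H}. It satisfies $[2]\cong(5)$, and its Serre functor is $(4)[-1]$. Its orbit category $\cC$ under $(1)[-1]$ is triangulated \cite{K}, and is therefore $3$-CY.

Every indecomposable object of $\cC$ is a shift of one of the uniserial modules $V_\ell$, of length $1\leq\ell\leq4$ and with socle in degree zero. Put $P:=V_1$, and note that $V_4\cong P$ in $\cC$. The socle of $V_\ell[1]$ lies in degree $-\ell$, so $\dim\Hom_{\cC}(P,V_\ell[i])$ is the number of entries of the pair $(0,1-\ell)$ that are congruent to $i$ modulo $3$. Hence $P$ is $3$-CT, with $B\cong k[x]/(x^2)$ and $p=3$.
\end{example}

\section{Complements}

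In this section $\cC$ is any $3$-CY category, and $T_0$ is an almost complete $3$-CT object with complement $P$.

\subsection{Reduction to an Indecomposable Object}\label{reduction section}
Put
\[
\cZ:=\{X\in\cC\mid\Hom_{\cC}(T_0,X[1])=0=\Hom_{\cC}(T_0,X[2])\},\qquad\cU:=\cZ/[T_0].
\]
By the CY property, $T_0\oplus X$ is rigid if and only if $X$ is rigid and lies in $\cZ$. For $X\in\cZ$, define $X\shift{1}$ and $X\sh{-1}$ by triangles
\begin{equation}\label{mutation}
X\to T'\to X\shift{1}\to X[1]\qquad\mbox{and}\qquad X\shift{-1}\to T''\to X\to X\shift{-1}[1],
\end{equation}
where $X\to T'$ and $T''\to X$ are minimal left and right $(\add T_0)$-approximations. Iterating defines the \emph{mutations} $X\shift{i}$ for all $i\in\mathbb{Z}$. We recall the reduction theorem of Iyama--Yoshino.

\begin{thm}\label{IY}\cite[\S4]{IY}
\t{(1)} $\cU$ is a $3$-CY triangulated category with shift functor $\shift{1}$.\\
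\t{(2)} $\Hom_{\cU}(X,X'\shift{i})\cong\Hom_{\cC}(X,X'[i])$ for $X,X'\in\cZ$ and $i=1,2$.\\
\t{(3)} An object $X\in\cZ$ is $3$-CT in $\cU$ if and only if $T_0\oplus X$ is $3$-CT in $\cC$.
\end{thm}

The category $\cU$ is Hom-finite and Krull--Schmidt. Its indecomposable objects are those of $\cZ$ that do not lie in $\add T_0$.

\begin{thm}\label{complements}
Put $B:=\End_{\cU}(P)^{\rm op}$ and $E:=\Hom_{\cU}(P,P\shift{-1})$.\\
\t{(1)} If $T_0\oplus X$ is rigid, then $X\in\add(T_0\oplus P\shift{i})$ for some $i$. The complements of $T_0$ are precisely the objects $P\shift{i}$.\\
\t{(2)} If $E=0$, then there are exactly three complements, and $B$ is $k$ or $k[x]/(x^2)$.\\
\t{(3)} If $E\cong B$, then there are exactly four complements, and $B$ is $k$ or $k[x]/(x^3)$.\\
\t{(4)} In all other cases the $P\shift{i}$ are pairwise non-isomorphic.
\end{thm}
\begin{proof}
By \ref{IY}, $P$ is an indecomposable $3$-CT object of the $3$-CY category $\cU$. So are all its shifts, and hence each $P\shift{i}$ is a complement. If $T_0\oplus X$ is rigid, then $X$ is rigid in $\cU$ by \ref{IY}(2). Thus (1) follows from \ref{classification}, and the other statements follow from \ref{period}.
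\end{proof}

\subsection{Objects With No Common Summand}
One of the two vanishing conditions that define $\cZ$ can be dropped, at the cost of a weaker conclusion.

\begin{prop}\label{one sided}
Let $X$ be rigid, with $\Hom_{\cC}(T_0,X[1])=0$. Then $\Hom_{\cC}(T,X[1])=0$ for some completion $T$ of $T_0$.
\end{prop}
\begin{proof}
Form a triangle $Y\xrightarrow{\alpha}T'\xrightarrow{\beta}X\to Y[1]$, where $\beta$ is a right $(\add T_0)$-approximation. Then $\Hom_{\cC}(T_0,Y[1])=0$ and $\Hom_{\cC}(T_0,Y[2])\cong\Hom_{\cC}(T_0,X[1])=0$. So $Y\in\cZ$, and by the CY property there is an exact sequence
\[
\Hom_{\cC}(Y,T')\to\Hom_{\cC}(Y,X)\to\Hom_{\cC}(Y,Y[1])\to\Hom_{\cC}(Y,T'[1])=0.
\]
Since $X$ is rigid, every morphism $Y\to X$ has the form $u\alpha$ with $u\colon T'\to X$. Moreover $u$ factors through the approximation $\beta$. Hence the first map in the sequence is surjective, and $Y$ is rigid.

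By \ref{complements}(1), we have $Y\in\add T$ for some completion $T$. In the exact sequence
\[
\Hom_{\cC}(T,T'[1])\to\Hom_{\cC}(T,X[1])\to\Hom_{\cC}(T,Y[2])
\]
both outer terms then vanish.
\end{proof}

\begin{thm}\label{two sided}
Let $T_0$ and $U_0$ be almost complete $3$-CT objects with $\Hom_{\cC}(T_0,U_0[1])=0$. Then they have completions $T$ and $U$ with $\Hom_{\cC}(T,U[1])=0$.
\end{thm}
\begin{proof}
By \ref{one sided} with $X=U_0$, there is a completion $T$ of $T_0$ such that $\Hom_{\cC}(T,U_0[1])=0$. The category $\cC^{\rm op}$ is $3$-CY, and has the same $3$-CT objects as $\cC$. Applying \ref{one sided} in $\cC^{\rm op}$, to the almost complete object $U_0$ and the rigid object $T$, gives $U$.
\end{proof}

\section{Application to Fourfold Singularities}

Let $R$ be a complete local Gorenstein $k$-algebra of dimension four with residue field $k$, and suppose that $R$ is an isolated singularity. The category $\CM R$ of maximal Cohen--Macaulay modules is Frobenius. Its stable category $\uCM R$ has shift $\Omega^{-1}$, and is Hom-finite, Krull--Schmidt and $3$-CY by Auslander's duality \cite{A}.

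A \emph{$3$-CT module} is a module $M\in\CM R$ that has $R$ as a summand and is $3$-CT in $\uCM R$. These are exactly the CM generators that give noncommutative crepant resolutions \cite{I2}. Since $\Ext^1_R(X,X)=\Hom_{\uCM R}(X,X[1])$ for $X\in\CM R$, the following is a special case of \ref{classification}.

\begin{cor}\label{rigid CM}
If $R\oplus P$ is a $3$-CT module with $P$ indecomposable, then $X\in\CM R$ satisfies $\Ext^1_R(X,X)=0$ if and only if $X\cong R^{\oplus a}\oplus(\Omega^iP)^{\oplus b}$ for some $i\in\mathbb{Z}$ and $a,b\geq0$.
\end{cor}

For derived equivalences we use a result of Iyama \cite[\S5.3]{I2}, whose short proof we include.

\begin{lemma}\label{tilting}
If $M$ and $N$ are $3$-CT modules with $\Ext^1_R(M,N)=0$, then $\End_R(M)$ and $\End_R(N)$ are derived equivalent.
\end{lemma}
\begin{proof}
A right $(\add M)$-approximation of $N$ gives an exact sequence $0\to M''\to M'\to N\to0$. We have $\Ext^1_R(M,M'')=0$ and $\Ext^2_R(M,M'')\cong\Ext^1_R(M,N)=0$, so $M''\in\add M$. Dually, there is an exact sequence $0\to M\to N'\to N''\to0$ with $N',N''\in\add N$.

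The fully faithful functor $\Hom_R(M,-)$ preserves the exactness of both sequences. The first shows that $L:=\Hom_R(M,N)$ has projective dimension at most one, and that $\Ext^1(L,L)$ embeds in $\Ext^1_R(N,N)=0$. The second then shows that $L$ is a tilting module. Its endomorphism ring is $\End_R(N)$.
\end{proof}

\begin{cor}\label{derived}
Let $M=M_0\oplus P$ and $N=N_0\oplus Q$ be basic $3$-CT modules, with $P$ and $Q$ indecomposable and non-free. If $\Ext^1_R(M_0,N_0)=0$, then $\End_R(M)$ and $\End_R(N)$ are derived equivalent.
\end{cor}
\begin{proof}
Put $M^i:=M_0\oplus P\shift{i}$. The first triangle in \eqref{mutation} gives
\[
\Ext^1_R(M^i,P\shift{i+1})\cong\Ext^2_R(M^i,P\shift{i})=0.
\]
So by \ref{tilting} and \ref{complements}(1), all completions of $M_0$ have derived equivalent endomorphism rings. The same holds for $N_0$. By \ref{two sided}, some pair of completions satisfies the hypothesis of \ref{tilting}.
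\end{proof}

Finally, we show that each of the three numbers in \ref{complements} occurs.

\begin{example}\label{quotient example}
Let $k=\mathbb{C}$, let $V$ have dimension four, and let $G\subset\SL(V)$ be a finite group that contains $-1$ and acts freely on $V\setminus\{0\}$. Let $S$ be the completed symmetric algebra of $V$. Put $R:=S^G$, and $M_\rho:=(S\otimes\rho)^G$ for a representation $\rho$. The sum $M$ of the $M_\rho$ over all irreducible $\rho$ is a $3$-CT module, and the Koszul complex gives complexes
\[
M_{\wedge^2V\otimes\rho}\to M_{V\otimes\rho}\to M_\rho
\]
which $\Hom_R(M,-)$ sends to the first terms of the minimal projective resolutions of the simple modules \cite{I1,I2}.

Take $P=M_\rho$ for a non-trivial linear character $\rho$. As $\rho$ does not occur in $V\otimes\rho$, we have $B=k$, and $P\shift{-1}$ is the kernel of the second map. Hence $\dim E$ is the multiplicity of $\rho$ in $\wedge^2V\otimes\rho$, which is $\dim(\wedge^2V)^G$.\\
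\t{(1)} If $G$ is generated by the scalar $\sqrt{-1}$, then $E=0$ and there are three complements.\\
\t{(2)} Let $G=\langle a,b\mid a^5=b^8=1,\ bab^{-1}=a^2\rangle$, and let $V$ be induced from a faithful character of $\langle a,b^4\rangle$. The elements of prime order act freely on $V\setminus\{0\}$, hence so does $G$. The representation $V$ is irreducible and self-dual. Its restriction to the binary dihedral group $\langle a,b^2\rangle$ is a sum of two non-isomorphic irreducible symplectic representations, so $V$ is symplectic. Thus $\dim E=1$, and there are four complements.\\
\t{(3)} If $G=\{\pm1\}$, then $\dim E=6$ and there are infinitely many complements, as in \cite[1.3]{IY}.
\end{example}

\begin{thebibliography}{BMRRT}

\bibitem[A]{A} M.~Auslander, \emph{Functors and morphisms determined by objects}, Representation theory of algebras, Lecture Notes in Pure Appl. Math. \textbf{37}, Dekker, 1978, 1--244.

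\bibitem[BMRRT]{BMRRT} A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem[G1]{G1} L.~Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2055--2071.

\bibitem[G2]{G2} L.~Guo, \emph{Almost complete cluster tilting objects in generalized higher cluster categories}, arXiv:1201.1822.

\bibitem[HI]{HI} N.~Hanihara and O.~Iyama, \emph{Silting correspondences and Calabi--Yau dg algebras}, arXiv:2508.12836.

\bibitem[H]{H} D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge University Press, 1988.

\bibitem[I1]{I1} O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv. Math. \textbf{210} (2007), 22--50.

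\bibitem[I2]{I2} O.~Iyama, \emph{Auslander correspondence}, Adv. Math. \textbf{210} (2007), 51--82.

\bibitem[IR]{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, \emph{On the noncommutative Bondal--Orlov conjecture}, J. Reine Angew. Math. \textbf{683} (2013), 119--128.

\bibitem[IYa]{IYa} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem[IY]{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem[J]{J} P.~J\o rgensen, \emph{Tropical friezes and the index in higher homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{171} (2021), 23--49; arXiv:1806.02108.

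\bibitem[K]{K} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[KMV]{KMV} B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011), 591--612.

\bibitem[P]{P} Y.~Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated categories}, Ann. Inst. Fourier (Grenoble) \textbf{58} (2008), 2221--2248.

\bibitem[V]{V} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\bibitem[W]{W} A.~Wr\aa lsen, \emph{Rigid objects in higher cluster categories}, J. Algebra \textbf{321} (2009), 532--547.

\bibitem[ZZ]{ZZ} Y.~Zhou and B.~Zhu, \emph{Cluster combinatorics of $d$-cluster categories}, J. Algebra \textbf{321} (2009), 2898--2915.

\end{thebibliography}
\end{document}
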